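# Complete analytic reconstruction of some quadratic dynamical systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which systems of ordinary differential equations can produce a given observed variable, without prescribing their monomials. We first prove, in any dimension and under explicit conditions, that the variables of the original system are, up to its symmetries, polynomials of bounded degree in the variables of any competing polynomial model of the same dimension. We then find complete families of candidates among all three-dimensional quadratic systems. Up to affine changes of variables, the Lorenz system is the only such model of its signal. The Rössler system has one further one-parameter family of models and at most two singular ones. Both results hold for an unknown rational sensor. We also classify the quadratic models of the standard systems of the shortened Rössler class, apart from a stated exceptional case.

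*Keywords:* ordinary differential equations, observable, reconstruction, original system, identifiability.

## 1. Introduction

Recovering equations of motion from a time series is a basic task of nonlinear dynamics, and most work on it is numerical. Vector fields have been fitted by polynomial expansions [1], in the presence of hidden variables [2], and by sparse regression [3]. In the approach of [4], one fits an equation for the observable and its derivatives, called the standard system. A good fit does not show how many original systems agree with the data. Lainscsek [5] asked whether the model is unique within a given class and, if not, how large the nonuniqueness is.

The available answers restrict the structure of the model beforehand. Ansatz libraries [6, 7] have produced classes of systems that share a time series with the Rössler system [5] or the Lorenz system [8]. Simple chaotic flows were grouped by their third-order equations in [9]. The closest work to ours is that of Gorodetskyi and Osadchuk [10]. They treated analytically a class with two linear equations and a single product of variables, and obtained 17 candidate structures for a chaotic example. Such searches do not exclude models outside the chosen structures.

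Realization theory needs no ansatz. However, it gives uniqueness only up to a diffeomorphism [11] or a birational map [12], and does not say which of these maps keep a system quadratic. The passage between a system and the equation for its observable is studied algorithmically in [13, 14].

In this paper the competing model is an arbitrary quadratic system in three variables, with all 30 coefficients free. We proceed as follows.

1. Bound the degree of the map from the unknown model to the known system.
2. Locate the zeros of the Jacobian of this map, using invariant curves and surfaces.
3. Solve the few remaining equations for its coefficients.

To our knowledge, the resulting lists are the first for these systems that are proved complete without an ansatz.

Section 2 gives the general statements. Sections 3.1 and 3.2 treat the Rössler and Lorenz systems. Section 3.3 treats the standard systems of [10], and Section 3.4 discusses the choice among the candidates. The longer proofs are in the appendices.

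## 2. Essentials of the approach

Let the original system (OS) be

$$\dot{\mathbf x}=f(\mathbf x),\qquad \mathbf x\in\mathbb R^n, \tag{1}$$

with $f$ polynomial. On some time interval we observe $s(t)=\eta(\mathbf x(t))$, where the sensor $\eta$ is a rational function.

We always assume that the observable has *full order*: the functions $s,\dot s,\dots,s^{(n-1)}$ satisfy no polynomial relation with constant coefficients. This holds if the trajectory lies in no algebraic hypersurface and $\det\partial(s,\dots,s^{(n-1)})/\partial\mathbf x\not\equiv0$.

**Definition 1.** A *candidate of degree $e$* is a real polynomial system $\dot{\mathbf u}=g(\mathbf u)$ in $\mathbb R^n$, with $\deg g\le e$, together with a solution on the interval of observation and a rational function $\psi$ such that $\psi(\mathbf u(t))=s(t)$. It is *direct* if $s=u_1$. Two candidates are *equivalent* if their solutions differ by an invertible affine map.

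Full order makes the components of $\mathbf u(t)$ algebraically independent. Hence any polynomial relation that holds along the solution is an identity, and $\mathbf u(t)$ determines $g$. We therefore describe a candidate by its state vector. A state given by a fractional expression is admissible only if it stays finite on the interval. We write $D$ for the time derivative.

**Definition 2.** Give $x_1,\dots,x_n$ positive integer weights $\omega_1,\dots,\omega_n$ such that $f_i$ has weight at most $\omega_i+1$. Let $f_i^\circ$ be the part of weight exactly $\omega_i+1$. The system is *nondegenerate* if, at every complex zero $\mathbf x\ne0$ of $f^\circ$, the Jacobi matrix of $f^\circ$ has a nonzero eigenvalue.

**Definition 3.** A *pole series* is a formal solution $\sum_{k\ge k_0}\mathbf c_kt^{k/l}$ of (1), with complex coefficients, in which a negative power occurs. A *symmetry* is a polynomial automorphism of $\mathbb C^n$ that preserves $f$. A complex algebraic variety is *invariant* if $f$ is tangent to it.

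**Proposition 1.** *Let the OS be nondegenerate, with no pole series and no invariant algebraic hypersurface. For every candidate of degree $e$ there is a finite group $\Gamma$ of symmetries, preserving the sensor and the weighted degree, with the following properties.*

*(i) A polynomial in $\mathbf x(t)$ is a rational function of $\mathbf u(t)$ if and only if it is $\Gamma$-invariant.*

*(ii) A $\Gamma$-invariant polynomial of weight $k$ is a polynomial in $\mathbf u(t)$ of degree at most $k(e-1)$.*

*In particular, if no nontrivial symmetry preserves the sensor, then*

$$\mathbf x=\Phi(\mathbf u),\qquad \deg\Phi_i\le\omega_i(e-1). \tag{2}$$

The proof is in Appendix A. Its main step adapts Katz's growth invariant of a linear differential system [15] to the variational equation. The condition in Definition 2 is modelled on the non-nilpotent singularities of foliation theory [16]. Nothing is assumed about the candidate except its dimension and degree.

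**Proposition 2.** *Suppose that $\mathbf x=\Phi(\mathbf u)$ is polynomial, and put $J=\det\partial\Phi/\partial\mathbf u$. Then:*

*(i) $(\operatorname{div}f)(\Phi(\mathbf u))$ has degree at most $e-1$;*

*(ii) each irreducible component of $J=0$ is invariant for $g$, and the closure of its image is a proper invariant subvariety for $f$.*

*Proof.* The components of $\Phi$ are algebraically independent, so $J\not\equiv0$. Liouville's formula gives $DJ=(\operatorname{div}f-\operatorname{div}g)J$. Since $D$ raises degrees by at most $e-1$, (i) follows. The same formula shows that $J=0$ is invariant, and $\Phi$ maps solutions to solutions. ∎

## 3. Results

From now on $n=3$, and "quadratic" means $e=2$.

### 3.1. Analogs of the Rössler system

Consider

$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c). \tag{3}$$

**Proposition 3.** *Let $ab(a+b+c)\neq0$, and let the sensor be arbitrary. In every candidate of degree $e$, the variables $x,y,z$ are polynomials of degrees at most $e-1$, $2e-2$, $2e-2$. Up to equivalence, the quadratic candidates are the following.*

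*(a) System (3).*

*(b) For each $\lambda\in\mathbb R$, the system for $x$, $y$ and $w=z+x^2/2-\lambda y^2$:*

$$\begin{aligned}
\dot x&=-y-w+\tfrac12x^2-\lambda y^2,\qquad \dot y=x+ay,\\
\dot w&=b-cw+\tfrac c2x^2-(1+2\lambda)xy-\lambda(c+2a)y^2 .
\end{aligned}\tag{4}$$

*(c) For each real equilibrium $(x_0,y_0,z_0)$, the system for $x$, $v=\dfrac{y-y_0}{x-x_0}$ and $w=\dfrac{z-z_0}{x-x_0}$:*

$$\begin{aligned}
\dot x&=-(x-x_0)(v+w),\qquad \dot v=1+av+v(v+w),\\
\dot w&=z_0+(x-c)w+w(v+w).
\end{aligned}\tag{5}$$

The proof is in Appendix B. It also shows that (3) has no invariant curves or surfaces, so each coordinate of any nonconstant solution has full order.

The analogs found in [10] are affine images of (3), whereas those in (4) are not. System (5) attains the degrees $1,2,2$, so the bound (2) is sharp. It is admissible only if $x(t)$ avoids the value $x_0$.

### 3.2. The Lorenz system

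Consider

$$\dot x=\sigma(y-x),\qquad \dot y=\rho x-y-xz,\qquad \dot z=xy-\beta z, \tag{6}$$

with $\sigma,\beta>0$ and $\rho>1$. By [17, 18], a Lorenz system with $\sigma\ne0$ has an invariant algebraic surface only if $\beta=2\sigma$, or $(\beta,\sigma)$ is $(0,\frac13)$, $(1,1)$ or $(4,1)$, or $(\beta,\rho)$ is $(1,0)$ or $(6\sigma-2,2\sigma-1)$.

**Proposition 4.** *Exclude these six cases and the case $\beta+3\sigma=1$. Suppose that $x(t)$ takes each of the values $0$, $\pm\sqrt{\beta(\rho-1)}$ on the interval of observation. Then, for any sensor, every quadratic candidate is equivalent to (6).*

The proof is in Appendix C. The values $\sigma=10$, $\rho=28$, $\beta=8/3$ are allowed, and a trajectory that circles both outer equilibria satisfies the condition on $x(t)$. Some such condition is necessary: while $x\ne0$, the state $(x,\ y/x,\ z-x^2/(2\sigma))$ also obeys a quadratic system.

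### 3.3. Determining all candidates from a standard system

The shortened Rössler class of [10] consists of systems in which $\dot x_1$ is affine, $\dot x_2$ is affine in $x_1,x_2$, and $\dot x_3$ is affine apart from one product $x_ix_j$, $i\ne j$. As shown there, the variables $y=x_2$, $p=\dot y$, $q=\ddot y$ obey the standard system (SS)

$$\begin{aligned}
\dot y&=p,\qquad\dot p=q,\qquad \dot q=F,\\
F&=G(y)+A_2p+A_5yp+A_7p^2+Cq,
\end{aligned}\tag{7}$$

where $G=A_0+A_1y+A_4y^2$ and $C=A_3+A_6y+A_8p$. The product $x_1x_3$ gives $A_8\neq0$. The other two products give $A_7=A_8=0$ and $(A_5,A_6)\ne(0,0)$.

We now look for all direct quadratic candidates for the observable $y$.

**Proposition 5.** *If $A_8\ne0$, every direct quadratic candidate has an affine first equation. For any coefficients in (7), the direct quadratic candidates with an affine first equation have, up to equivalence, the state $(y,p,w)$, where $w$ is one of the following:*

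*(a) $w=q$;*

*(b) $w=q-\frac12A_8p^2-A_6yp-\lambda y^2$, with $\lambda\in\mathbb R$;*

*(c) $w=(q-\alpha p)/(p-\alpha y-\beta)$, where $p=\alpha y+\beta$, $q=\alpha p$ is a real invariant line of (7);*

*(d) $w=|q-h(y,p)|^{1/2}$, where $q=h(y,p)$ is a real invariant surface of (7) and $\deg h\le2$.*

This settles the case $A_8\neq0$ without exceptions. If $A_8=0$, the first equation may be nonlinear. When $A_6=A_7=A_8=0$ and $A_5\ne0$, put

$$\kappa=-2A_4/A_5,\quad k=A_3-\kappa,\quad \delta=A_2+\kappa k,\quad m=A_1+\kappa\delta .$$

The SS is then equivalent to

$$\ddot y=k\dot y+\delta y+\tfrac12A_5y^2+v,\qquad \dot v=\kappa v+my+A_0, \tag{8}$$

where the first equation defines $v$.

**Proposition 6.** *Let $A_7=A_8=0$ and $(A_5,A_6)\ne(0,0)$, and suppose that (7) has no invariant algebraic curve or surface. Up to equivalence, the direct quadratic candidates are (a) and (b) of Proposition 5, together with the following.*

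*(e) If $A_6=0$, the systems with state $(y,\ p-\mu v^2,\ v)$, where $\mu\ne0$ and $v$ is defined by (8).*

*(f) For each real root of $G$, shifted to $y=0$, the systems with state $(y,r,w)$, where $r=p/y$ and*

$$w=\frac qy,\qquad\text{or}\quad w=\frac qy-\frac{r^2}2\ \ (\text{only if }A_6=0),\qquad\text{or}\quad w=\frac{\dot r-\Pi(r)}{y}.$$

*Here $\Pi$ is any of the finitely many real quadratic polynomials satisfying*

$$\Pi\,(\Pi'+3r-A_3)=A_1+A_2r+A_3r^2-r^3 . \tag{9}$$

*The systems (f) are admissible only if $y(t)$ avoids the root.*

Propositions 5 and 6 are proved in Appendix D. The following test is proved in Appendix E.

**Proposition 7.** *Put $y_*=(\kappa^2/4-A_3\kappa/2-A_2)/A_5$. System (8) has no invariant algebraic curve or surface if*

$$m\,(k-5\kappa)(3k-5\kappa)(4k-5\kappa)\,G(y_*)\ne0 .$$

The main example of [10] is

$$\dddot y=A_1y+A_2\dot y+A_3\ddot y+A_5y\dot y,$$

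with $A_1=-254$, $A_2=A_3=-10$ and $A_5=-143$. For this equation the test reduces to $A_1A_2A_3\ne0$, and it is satisfied. The observable oscillates about zero, which excludes (f). Hence all direct quadratic candidates are equivalent to members of two families:

$$\begin{aligned}
\dot y&=p,\qquad \dot p=w+\lambda y^2,\\
\dot w&=A_1y+A_2p+A_3(w+\lambda y^2)+(A_5-2\lambda)yp,
\end{aligned}\tag{10}$$

and

$$\begin{aligned}
\dot y&=w+\mu v^2,\qquad \dot v=A_1y,\\
\dot w&=v+A_2y+A_3(w+\mu v^2)+\tfrac12A_5y^2-2\mu A_1yv .
\end{aligned}\tag{11}$$

The families meet at $\lambda=A_5/2$, $\mu=0$. All 17 candidates of [10] are affine images of the SS, so they belong to the single class $\lambda=0$.

### 3.4. Choosing an OS from the candidates

Two candidates are equivalent exactly when $1,u_1(t),u_2(t),u_3(t)$ span the same space of functions. A candidate is equivalent to a direct one exactly when this space contains the observable. Proposition 3 therefore gives the following table for the Rössler system.

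| Observable | Direct quadratic candidates, up to equivalence |
|---|---|
| $x$ | (3), (4), and the admissible systems (5) |
| $y$ | (3), (4) |
| $z$ | (3) only |

The variable $z$ is known to give the poorest phase-space reconstruction of this system [19]. With exact data, it is nevertheless the only coordinate that determines the quadratic model.

Suppose that $y$ is observed. The family (4) exists for all $a,b,c$. Repeating the experiment under other conditions therefore cannot remove it, unless one knows how the conditions enter the coefficients.

A second measurement does remove it. The spaces belonging to (3) and to the different systems (4) meet pairwise only in the span of $1,y,\dot y$. A record of any state variable outside this span selects one equivalence class. The experiments proposed in [10] can then be used to choose coordinates within that class.

## 4. Conclusions

The change of variables between two polynomial models of one signal has explicitly bounded degree under the conditions of Proposition 1. This makes it possible to list the quadratic models of the Rössler and Lorenz signals, and of the example in [10], with no ansatz. The Lorenz model is unique up to affine maps. The other two signals have continuous families of inequivalent models.

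The results concern exact data and candidates of the same dimension as the OS. One case within the class of [10] remains open. If $A_8=0$ and the SS has an invariant curve or surface, we have classified only the candidates with an affine first equation. Our explicit test for excluding this case covers $A_6=0$.

## Appendix A

We prove Proposition 1 and two auxiliary lemmas.

The fields $\mathbb C(\mathbf x)$ and $\mathbb C(\mathbf u)$ both contain $s,\dots,s^{(n-1)}$. Hence $\mathbf x$ is an algebraic function of $\mathbf u$, and conversely. Differentiating $D\mathbf x=f(\mathbf x)$ with respect to $\mathbf u$ gives

$$DT=AT-TB, \tag{A.1}$$

where $T=\partial\mathbf x/\partial\mathbf u$ is invertible, $A=f'(\mathbf x)$ and $B=g'(\mathbf u)$.

Take local coordinates $(\varepsilon,\xi)$ near a general point of a hypersurface $\varepsilon=0$. Each branch of $\mathbf x$ is a series in fractional powers of $\varepsilon$, with coefficients analytic in $\xi$. Let $N(h)$ be the order of the pole of such a series; it is negative at a zero. For a matrix, take the maximum over its entries.

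**Lemma 1.** *Let $f$ be nondegenerate, $D\mathbf x=f(\mathbf x)$ and $r\ge0$. Suppose that $N(Dh)\le N(h)+r$ for all series $h$, and that (A.1) holds with some invertible $T$ and some $B$ with $N(B)\le r$. Then $N(x_i)\le\omega_ir$.*

*Proof.* Suppose that $\tau=\max_iN(x_i)/\omega_i>r$. Write $x_i=\varepsilon^{-\tau\omega_i}(x_i^\circ+o(1))$, with $\mathbf x^\circ\ne0$. Since $N(Dx_i)<\tau(\omega_i+1)$, we have $f^\circ(\mathbf x^\circ)=0$. Thus $A^\circ=(f^\circ)'(\mathbf x^\circ)$ is not nilpotent.

For $S=\operatorname{diag}(\varepsilon^{-\tau\omega_i})$ we have

$$S^{-1}(D-A)S=D-\varepsilon^{-\tau}(A^\circ+o(1)).$$

Since $D$ raises $N$ by less than $\tau$, the $j$th power of this operator, applied to the identity matrix, has a pole of order exactly $j\tau$. But (A.1) gives $(D-A)^j=T(D-B)^jT^{-1}$, so this order is at most $jr+\text{const}$. This is a contradiction for large $j$. ∎

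*Proof of Proposition 1.*

**Step 1: no finite poles.** Take a hypersurface in $\mathbf u$-space. If it is invariant, Lemma 1 applies with $r=0$, so $\mathbf x$ is bounded near its general point.

If it is not invariant, choose coordinates with $D=\partial_\varepsilon$. For fixed $\xi$, the series $\mathbf x$ solves (1), so it has no negative powers. It has no fractional powers either. Indeed, a least fractional exponent $\theta$ would produce $\varepsilon^{\theta-1}$ in $D\mathbf x$ but not in $f(\mathbf x)$.

**Step 2: growth.** At infinity put $\mathbf u=\varepsilon^{-1}(1,\xi_2,\dots,\xi_n)$. Lemma 1 applies with $r=e-1$ and gives $N(x_i)\le\omega_i(e-1)$.

**Step 3: branches.** Let $\tilde{\mathbf x}$ be a conjugate of $\mathbf x$ over $\mathbb C(\mathbf u)$. It also solves (1), and it is algebraic over $\mathbb C(\mathbf x)$. Apply Step 1 to $\tilde{\mathbf x}$ as a function of $\mathbf x$. There are no invariant hypersurfaces, so all its branches are holomorphic near a general point of every hypersurface.

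Small loops around such points generate the fundamental group of the complement of the branching set. Hence $\tilde{\mathbf x}$ is single-valued, and is therefore a polynomial in $\mathbf x$. Exchanging the two solutions shows that this polynomial map is a symmetry.

Thus $\mathbb C(\mathbf x,\mathbf u)$ is a Galois extension of $\mathbb C(\mathbf u)$, and its group $\Gamma$ consists of symmetries fixing $s$. This proves (i). Steps 1 and 2 then give (ii).

Finally, put $x_i=\varepsilon^{-\omega_i}\xi_i$ with $\xi_1=1$, so that $N$ is the weighted degree. Let $S=\operatorname{diag}(\varepsilon^{-\omega_i})$. Lemma 1 applies to $\tilde{\mathbf x}$ with $r=1$, $T=(\partial\tilde{\mathbf x}/\partial\mathbf x)S$ and $B=S^{-1}f'(\mathbf x)S-S^{-1}DS$. So $\tilde x_i$ has weight at most $\omega_i$, and the same holds for the inverse map. ∎

The next lemma is a classical argument on first-order equations without movable branch points.

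**Lemma 2.** *Suppose that (1) has no pole series. An irreducible invariant algebraic curve that does not consist of equilibria is parametrized by a solution that is a polynomial in $t$ or a Laurent polynomial in some $e^{\lambda t}$.*

*Proof.* The system induces a nonzero meromorphic vector field on the compact Riemann surface of the curve. At a point where this field does not vanish, $t$ is a power of a local parameter. As in Step 1, $\mathbf x$ is then a Taylor series in $t$. Since $\mathbf x$ generates the function field, $t$ is itself a local parameter.

So the field has no poles, and $\mathbf x$ has poles only at its zeros. At least one such zero exists. The surface is therefore a sphere, and in a suitable coordinate $\zeta$ the field is $\partial_\zeta$ or $\lambda\zeta\partial_\zeta$. ∎

We call the zeros of this field the *ends* of the curve. There are at most two, and at each of them $N(\dot h)\le N(h)$.

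**Lemma 3.** *Let $y,z$ be real polynomials of degree at most two in $(x,v,w)$, with quadratic parts $Y,Z$. If $\det\partial(y,z)/\partial(v,w)$ is a nonzero constant, then $\alpha_1Y+\alpha_2Z=\alpha_3x^2$ for some real constants with $(\alpha_1,\alpha_2)\ne(0,0)$.*

*Proof.* Write the Jacobi matrix as $M_0+M_1$, with $M_0$ constant and $M_1$ linear. The matrix $M_1M_0^{-1}$ has zero trace and determinant at every point. A linear space of nilpotent $2\times2$ matrices has dimension at most one. Hence a constant nonzero row $(\alpha_1,\alpha_2)$ annihilates $M_1=\partial(Y,Z)/\partial(v,w)$. ∎

## Appendix B

We prove Proposition 3.

**Nondegeneracy.** With weights $(1,2,2)$ we have $f^\circ=(-y-z,\,0,\,xz)$. Its Jacobi matrix has characteristic polynomial $\lambda(\lambda^2-x\lambda+z)$. It is nilpotent only if $x=z=0$, and then $f^\circ=0$ forces $y=0$.

**Pole series.** Let $N$ be the pole order in $t$. For constant $\alpha$, the order $N(\dot h-\alpha h)$ equals $N(h)+1$ if $N(h)>0$, and is less than $1$ otherwise. If $z$ has a pole, the third equation gives $N(x)=1$, which contradicts $x=\dot y-ay$. So $z$ is bounded, and the two linear equations exclude poles of $x$ and $y$.

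**Invariant surfaces.** These were studied in [20] by weighted expansions; we include a short proof of the case needed. Put $X=x-c$. An invariant surface $H=0$ satisfies $DH=\chi H$, where $\chi$ has weight at most one. Thus $\chi=\chi_1X+\chi_0$.

Now give $X,y,z$ the weights $1,0,2$, and put $I=z+X^2/2$ and $E=I+y^2/2$. Then

$$DI=b-Xy,\qquad DE=b+cy+ay^2 .$$

In the coordinates $(X,y,I)$, the top part of $D$ is $D_1=-z\partial_X+X\partial_y$. None of the equations

$$z\,\partial_Xh=1,\qquad z\,\partial_Xh=X,\qquad z\,\partial_Xh=1/z \tag{B.1}$$

has a rational solution $h(X,I)$, because $\partial_Xh$ would have a nonzero residue.

Let the top part of $H$ be $hy^d+h_1y^{d-1}+\cdots$. The coefficient of $y^d$ gives $h=z^jI^i$ up to a constant, and $\chi_1=j$. If $d>0$, the next coefficient gives $z\,\partial_X(h_1/h)=dX$, which is impossible. So $d=0$, and

$$R=\frac H{z^jE^i}=1+U_1+U_2+\cdots,\qquad \frac{DR}R=\chi_0-\frac{jb}z-\frac{i(b+cy+ay^2)}E .$$

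Here $U_l$ has weight $-l$ and is polynomial in $y$. If $l$ is odd and $U_l\ne0$, its leading coefficient $h$ in $y$ is not a function of $I$ alone. Hence $D_1U_l$ has leading coefficient $-z\,\partial_Xh\ne0$.

In weight $0$ we get $D_1U_1=\chi_0$, so $U_1=\chi_0=0$ by (B.1). In weight $-1$ we get $D_1U_2=0$. As above, $U_2=\text{const}/I$, so $DU_2$ has weight at most $-3$. In weight $-2$ we get

$$D_1U_3=-jb/z-i(b+cy+ay^2)/I .$$

Since $ab\ne0$, its leading coefficient contradicts (B.1) unless $i=j=0$. Thus $H$ is constant.

**Invariant curves.** There are at most two equilibria, so Lemma 2 applies. If $x$ is constant, then $y=-z$ and $\dot z=az-x=b+(x-c)z$. This forces $a+b+c=0$.

Otherwise $x$ has a pole at an end. From $z(x-c)=\dot z-b$ it follows that $z$ vanishes at any such end. Since $z\not\equiv0$, it has a pole at the other end, where $x$ therefore has none. Thus $x$ is a polynomial in $e^{\lambda t}$, and $z$ is a polynomial in $e^{-\lambda t}$ without constant term.

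The two sides of the identity $\ddot x-a\dot x+x=az-\dot z$ contain different powers, so both vanish. Hence $\dot z=az$ and $x=a+c-b/z$. Substitution gives $a+c-(2a^2+1)b/z=0$, which is impossible for real $a$.

**Symmetries.** A symmetry has constant Jacobian, so it preserves $\operatorname{div}f=x+a-c$. Thus $\tilde x=x$. The difference $\Delta=\tilde y-y=z-\tilde z$ satisfies both $\dot\Delta=a\Delta$ and $\dot\Delta=(x-c)\Delta$. So $\Delta=0$.

Proposition 1 now gives the degree bounds. For $e=2$, we may take $x$ as a coordinate of the candidate.

**Nonconstant $J$.** By Proposition 2, a component of $J=0$ maps to an equilibrium. It is therefore the plane $x=x_0$, and $x-x_0$ divides $y-y_0$, $z-z_0$ and $\dot x$.

The number $x_0$ is real. Otherwise the conjugate factor would also divide $\dot x$, making $\dot x=-y-z$ a function of $x$ alone. The two quotients are real affine functions, and they give (5).

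**Constant $J$.** Let $D_2$ be the quadratic part of the candidate vector field, and let $Y,Z$ be the quadratic parts of $y,z$. Then

$$D_2x=-Y-Z,\qquad D_2Y=0,\qquad D_2Z=xZ .$$

Apply $D_2$ twice to the relation in Lemma 3. This gives $(\alpha_2+2\alpha_3)Z=0$ and $\alpha_3Y=0$.

Suppose that $Y\ne0$. Then $\alpha_3=\alpha_1=0$ and $Z=0$. So $z$ is affine and, since $J$ is constant, $Y$ is a quadratic form in $x,z$. The equation $D_2Y=0$ reads $YY_x=xzY_z$. The coefficients of $x^3$, $x^2z$ and $xz^2$, taken in turn, give $Y=0$. This is a contradiction.

Thus $y$ is affine, and $z=w+h(x,y)$ for a third coordinate $w$ and a quadratic form $h$. The cubic part of $\dot w$ is $h(x+h_x)$. It vanishes exactly when $h=0$ or $h=-x^2/2+\lambda y^2$. These give (3) and (4). ∎

## Appendix C

We prove Proposition 4. Put $\zeta=z-x^2/(2\sigma)$ and $\nu=1-\beta/(2\sigma)\neq0$. Then

$$\dot\zeta+\beta\zeta=\nu x^2,\qquad \ddot x+(\sigma+1)\dot x=\sigma(\rho-1-\zeta)x-\tfrac12x^3 . \tag{C.1}$$

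**Nondegeneracy.** With weights $(1,2,2)$ we have $f^\circ=(\sigma y,-xz,xy)$. At its zeros, $y=xz=0$ and the characteristic polynomial is $\lambda(\lambda^2+x^2+\sigma z)$. This has a nonzero root except at the origin.

**Pole series.** This is the Painlevé test of [21], with fractional powers allowed. If $x$ is bounded, the equations for $y,z$ exclude poles. If $N(x)>0$, the three equations give in turn $N(y)=N(x)+1$, $N(z)=2$ and $N(x)=1$.

Write $x=c_0t^{-1}(1+\cdots)$. By (C.1), $c_0^2=-4$ and $\zeta=4\nu/t+\cdots$. A first correction $t^\theta$ with $0<\theta<1$ would require $(\theta-1)(\theta-2)=6$, which is impossible. The coefficient of $t$ in the bracket is $c_1=(3\sigma-2\beta-1)/6$.

The series $\nu e^{\beta t}x^2$ is the derivative of $e^{\beta t}\zeta$, so its residue vanishes. Hence $2c_1+\beta=0$. This is the excluded case $\beta+3\sigma=1$.

**Invariant curves.** The equilibria are isolated, so Lemma 2 applies. At an end where $x$ has a pole, the three equations give $N(y)\le N(x)$, then $N(z)\le0$, and then $N(y)<0$. At any other end $y$ has no pole. Hence $y$ is constant.

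If $x$ is nonconstant, then $y=0$ and $z=\rho$, contradicting the third equation. If $x$ is constant, the second equation forces $x=y=0$. The only invariant curve is therefore the $z$-axis.

**The group $\Gamma$.** Its elements preserve weights, so $\tilde x=\alpha x+\alpha_0$. The first two equations give $\tilde y=\alpha y+\alpha_0$ and $\tilde x\tilde z=\alpha xz+(\rho-1)\alpha_0$. Hence $\alpha_0=0$ and $\tilde z=z$. The third equation gives $\alpha=\pm1$.

Suppose that $\Gamma$ is nontrivial. By Proposition 1, the functions $S=x^2$, $xy$ and $y^2$ are polynomials in $\mathbf u$, with $\deg S\le2$, while $x$ is not. So $S$ is squarefree. Since $(xy)^2=Sy^2$, it divides $xy$, and hence also $\dot S=2\sigma(xy-S)$. Then $S(\mathbf u(t))$ can never vanish, contrary to the assumption on $x(t)$.

Thus $\Gamma$ is trivial, $x$ is affine, and $y,z$ have degree at most two. By Proposition 2, any component of $J=0$ is an invariant plane $x=0$ or $x=\pm\sqrt{\beta(\rho-1)}$. The trajectory meets each of these planes without lying in it. Therefore $J$ is constant.

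**Constant $J$.** In the notation of Appendix B,

$$D_2x=\sigma Y,\qquad D_2Y=-xZ,\qquad D_2Z=xY .$$

Put $\alpha_4=\alpha_2-2\sigma\alpha_3$. Applying $D_2$ twice to the relation in Lemma 3 gives

$$\alpha_4Y-\alpha_1Z=0,\qquad \alpha_1Y+\alpha_4Z=0 .$$

If $(Y,Z)\ne(0,0)$, then $\alpha_1=\alpha_4=0$, because these numbers are real. So $Z=x^2/(2\sigma)$ and $\zeta$ is affine. Since $J$ is constant, $Y=h_0x^2+h_1x\zeta+h_2\zeta^2$. The equation $D_2Y=-xZ$ becomes

$$\sigma YY_x+\nu x^2Y_\zeta=-x^3/(2\sigma).$$

The coefficients of $\zeta^3$ and $x\zeta^2$ give $h_1=0$. The coefficient of $x^3$ then gives $4\sigma^2h_0^2=-1$, which is impossible. Hence $Y=Z=0$, and $\Phi$ is affine. ∎

## Appendix D

In a direct candidate, $y$, $p=Dy$ and $q=D^2y$ are polynomials of degrees at most $1$, $2$ and $3$. So Proposition 2 applies to the SS.

*Proof of Proposition 5.* The divergence of (7) is $C$. If $A_8\ne0$, Proposition 2(i) shows that $p$ is affine.

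Suppose now that $p$ is affine. Choose coordinates $(y,p,w)$. Then $q$ has degree at most two and $J=q_w$. There are three cases.

1. *$J$ is constant.* After an affine change of $w$, we have $q=w+h(y,p)$ with $h$ a quadratic form. Then $\dot w=F-ph_y-qh_p$ has cubic part $h(A_6y+A_8p-h_p)$. This vanishes exactly in cases (a) and (b).

2. *$J$ is a nonconstant function of $y,p$.* The plane $J=0$ is invariant, so it is not of the form $y=\text{const}$. Normalize $J=p-\alpha y-\beta$. It divides $DJ=q-\alpha p$, and the affine quotient can be taken as $w$. The plane maps onto an invariant line, which gives (c).

   Conversely, suppose that this line is invariant. Written in the variables $y$, $J$ and $q-\alpha p$, the polynomial $F-\alpha q$ vanishes when the last two do, and it has no term $(q-\alpha p)^2$. Hence $\dot w=(F-\alpha q)/J-w^2$ is quadratic in $y,p,w$.

3. *$J$ depends on $w$.* Completing the square gives $q=\pm w^2+h(y,p)$. The plane $w=0$ is invariant, and so is its image $q=h$. This gives (d).

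   Conversely, if $q=h$ is invariant, then $D(q-h)=(C-h_p)(q-h)$. So $\dot w=\frac12(C-h_p)w$ is quadratic. ∎

*Proof of Proposition 6.* By Proposition 5 and the hypothesis, we need only treat $\deg p=2$.

**Nonconstant $J$.** A component of $J=0$ maps to an equilibrium. It is therefore an invariant plane $y=y_0$ with $G(y_0)=0$. As in Appendix B, $y_0$ is real. Shift it to zero.

Then $p=yr$ with $r$ affine. In coordinates $(y,r,w)$, put $V=\dot r$. We have $q=y(r^2+V)$ and $J=y^2V_w$. The only invariant plane $y=\text{const}$ is $y=0$, so we may normalize $V_w=1$ or $V_w=y$. Equation (7) becomes

$$\dot V=A_1+A_4y+(A_2+A_5y)r+(C-r)r^2+(C-3r)V .$$

If $V_w=1$, write $V=w+h$ with $h=h_0r^2+h_1yr+h_2y^2$. The cubic part of $\dot w$ vanishes exactly when

$$\begin{gathered}
(h_0+1)(2h_0+1)=0,\qquad h_1(4+3h_0)=A_6(1+h_0),\\
h_2(5+2h_0)=h_1(A_6-h_1),\qquad h_2(A_6-h_1)=0 .
\end{gathered}$$

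The solutions are $h=-r^2$ and, if $A_6=0$, also $h=-r^2/2$. These give the first two choices in (f).

If $V_w=y$, write $V=yw+\Pi(r)$. Then $y\dot w=\dot V-yrw-\Pi'V$ has degree at most three. So $\dot w$ is quadratic exactly when this expression vanishes at $y=0$, which is equation (9). A solution $\Pi$ must be quadratic, divide the right side of (9), and have leading coefficient $-1$ or $-\frac12$. There are thus finitely many.

**Constant $J$.** The derivatives of $p$ in the two hidden variables are affine and have no common complex zero. Some constant combination of them therefore equals $1$. In suitable coordinates,

$$p=w+H(y,v),$$

with $H$ a nonzero quadratic form. Since $J$ is constant, rescaling $v$ gives $q=v+R(y,p)$ with $R$ polynomial.

*Suppose first that $H$ depends on $v$.* The degree in $\mathbf u$ of a polynomial in $y,p$ is then its weighted degree with weights $1,2$. Hence $R=R_0(y)+R_1(y)p$ with $\deg R_1\le1$, and

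$$\begin{aligned}
\dot v={}&(C-R_1)v+G+(C-R_1)R_0\\
&+[A_2+A_5y+(C-R_1)R_1-R_0']\,p-R_1'p^2 .
\end{aligned}$$

Since $\dot v$ is quadratic, $R_1$ and the bracket are constant. In particular, $\deg q\le2$. Adding an affine function of $y$ to $v$, and adjusting $w$, makes the bracket and $R_0(0)$ zero. The quadratic part of $\dot v$ is then $\gamma y^2+A_6yv$ for some constant $\gamma$.

The cubic part of $\dot w=q-pH_y-\dot vH_v$ vanishes exactly when

$$HH_y+(\gamma y^2+A_6yv)H_v=0 .$$

Write $H=\mu v^2+h_1yv+h_2y^2$. The coefficients of $v^3$ and $yv^2$ give $h_1=0$, so $\mu\ne0$. The coefficients of $y^3$, $yv^2$ and $y^2v$ then give $h_2=0$, $A_6=0$ and $\gamma=0$.

For $A_6=0$ we have $\gamma=A_4+\frac12A_5(A_3-R_1)$. Therefore $R_1=k$ and $R_0=\delta y+\frac12A_5y^2$. This is family (e), which is quadratic by (8).

*Suppose finally that $H=\alpha y^2$, with $\alpha\neq0$.* After an affine change of $v$, we have $\dot w=v+h(y,w)$ with $h$ a quadratic form. Equation (7) gives

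$$\ddot w=G+(A_2+A_5y)p+(C-2\alpha y)(\dot w+2\alpha yp)-2\alpha p^2 .$$

The quartic part on the right must vanish, so $A_6=3\alpha$. Comparing cubic parts gives

$$\alpha y^2h_y+hh_w=\alpha yh-2\alpha^2y^2w+\text{const}\cdot y^3 .$$

The coefficient of $w^3$ shows that $h=h_1yw+h_2y^2$. The coefficient of $y^2w$ then gives $h_1^2=-2\alpha^2$, which is impossible over the reals. ∎

## Appendix E

We prove Proposition 7.

**Pole series.** If $y$ is bounded, (8) excludes poles of $v$, $\dot y$ and $\ddot y$. Otherwise (8) gives $N(y)=2$ and $N(v)\le1$, so $y=12A_5^{-1}t^{-2}(1+\cdots)$.

A first correction $t^\theta$ with $0<\theta<1$ would require $(\theta-2)(\theta-3)=12$, which is impossible. The coefficient of $t$ in the bracket is $k/5$. Hence $e^{-\kappa t}(my+A_0)$ has residue $12A_5^{-1}m(k/5-\kappa)\ne0$. But this series is the derivative of $e^{-\kappa t}v$. So there are no pole series.

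**Invariant curves.** Since $G\not\equiv0$, the equilibria are isolated and Lemma 2 applies. The SS states that $(D-\kappa)y^2$ is a linear combination of $1,y,\dot y,\ddot y,\dddot y$.

If $y$ is a nonconstant polynomial in $t$, comparing degrees gives $\deg y=1$.

Suppose that $y$ is a Laurent polynomial in $e^{\lambda t}$. Choose the sign of $\lambda$ so that the top exponent $j$ is positive. Then $2j\lambda=\kappa$. A negative lowest exponent would have to satisfy the same equation, so there is none. A next exponent $j'$ with $0<j'<j$ would leave an uncancelled term with exponent $j+j'$. Thus $y=y_0+c_0e^{j\lambda t}$.

In both cases $\dot y=\alpha y+\beta$ for some constants. Substitution in (7) gives

$$(\alpha^2-A_3\alpha-A_2-A_5y)(\alpha y+\beta)=G(y).$$

Hence $\alpha=\kappa/2$ and $G(y_*)=0$, contrary to the hypothesis.

**Invariant surfaces.** Give $y,p,v$ the weights $2,3,4$. The parts of $D$ of weights $1,0,-1,-2$ are

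$$D_1=p\partial_y+(v+\tfrac12A_5y^2)\partial_p,\qquad D_0=kp\partial_p+\kappa v\partial_v,\qquad \delta y\partial_p,\qquad my\partial_v .$$

The remaining part has weight $-4$. Put $E=p^2/2-vy-A_5y^3/6$. The monomials $y^j$ and $py^j$ form a basis of the polynomial ring over $\mathbb C[v,E]$, and

$$D_1y^j=jpy^{j-1},\qquad D_1(py^j)=A_5(\tfrac12+\tfrac j3)y^{j+2}+(2j+1)vy^j+2jEy^{j-1}.$$

Hence the kernel of $D_1$ is $\mathbb C[v,E]$, which contains only even weights. The image of $D_1$ contains no nonzero element $\varphi_0(v,E)+\varphi_1(v,E)y$. Modulo this image, $p^2\equiv\frac65E+\frac45vy$. So for $\varphi\in\mathbb C[v,E]$,

$$D_0\varphi\equiv\kappa v\varphi_v+\tfrac65kE\varphi_E+(\tfrac45k-\kappa)\,v\varphi_E\,y . \tag{E.1}$$

Let $DH=\chi H$ with $H$ nonconstant. The cofactor $\chi$ has weight at most one, so it is constant. Expand $H=H_0+H_1+\cdots$, lowering the weight by one at each step. The first four equations are used as follows.

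1. The equation $D_1H_0=0$ gives $H_0\in\mathbb C[v,E]$.
2. In $D_1H_1+(D_0-\chi)H_0=0$, formula (E.1) and $4k\ne5\kappa$ give $H_0=v^j$ up to a factor, with $j\ge1$ and $\chi=j\kappa$. Then $D_1H_1=0$, and $H_1=0$ because its weight is odd.
3. The next equation is $D_1H_2=0$. So $H_2=\varphi(v,E)$, of weight $4j-2$.
4. The fourth equation is $D_1H_3+(D_0-j\kappa)\varphi+jmv^{j-1}y=0$. By (E.1) and $m\ne0$, the coefficient of $y$ forces $j\ge2$ and $\varphi=c_0Ev^{j-2}$ with $c_0\ne0$. The remaining terms give $\frac65k=2\kappa$.

The last equality contradicts $3k\ne5\kappa$. ∎
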